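\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\vspace{0.5em}\noindent\textbf{#1}}

\title{Hitting times for factors and powers of Hamilton cycles in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Independent uniform points arrive one at a time in the torus $\bbT^d$, $d\ge2$, and points at distance at most $r$ are joined by an edge. Ignasiak and Lichev suggested that, for every fixed graph $H$, an $H$-factor appears in this process as soon as each vertex lies in a copy of $H$. We disprove this in every dimension and identify the true obstruction: as $r\to0$, an $H$-factor is present from the first moment when every \emph{clique} can be covered by disjoint copies of $H$. It is enough to test cliques with $O(|V(H)|)$ vertices, and this bound is best possible. For connected $H$, the hitting time has Gumbel fluctuations.

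The same criterion governs all powers of Hamilton cycles and, more generally, all spanning graphs made of copies of a fixed graph glued cyclically along cliques. It also holds in the classical process with growing radius. For clique factors and for the square of a Hamilton cycle, we reduce it to a condition on single vertices and find the limit law explicitly. For instance, the square of a Hamilton cycle appears exactly when every neighbourhood contains a path on four vertices.

Finally, we show that the power of choice removes the new obstructions. With two or more offline choices per step, the condition on single vertices gives the correct hitting time for every connected $H$.
\end{abstract}

\maketitle

\section{Introduction}

The binomial random graph and the random geometric graph both go back to the years around 1960, to the work of Erd\H os and R\'enyi~\cite{ER60} and of Gilbert~\cite{Gil61}. The first model has no geometry, while in the second the vertices are random points and the edges join points at distance at most $r$; see the monograph~\cite{Pen03}. In spite of this difference, spanning structures emerge in the same way in both models: they appear at the moment when the last local obstruction to them disappears.

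In the Erd\H os--R\'enyi process, connectivity comes with minimum degree one~\cite{BT85} and Hamiltonicity with minimum degree two~\cite{AKS85,Bol84}. For geometric graphs with growing radius, the corresponding theorems on connectivity and $k$-connectivity are due to Penrose~\cite{Pen97,Pen99}. The sharp threshold for Hamiltonicity was found by D\'iaz, Mitsche and P\'erez~\cite{DMP07}. The hitting time was determined by Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW11} and by M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW11}, who also treated perfect matchings.

The next spanning structures to consider are powers of Hamilton cycles and \emph{$H$-factors}, that is, families of vertex-disjoint copies of a graph $H$ which cover all vertices. In the binomial model, factors were the subject of the celebrated work of Johansson, Kahn and Vu~\cite{JKV08}. Building on Kahn's solution of Shamir's problem~\cite{Kah22}, Heckel, Kaufmann, M\"uller and Pasch~\cite{HKMP24} proved that a $K_h$-factor appears when every vertex lies in a copy of $K_h$. In the geometric setting, there are general results on the existence and the width of thresholds~\cite{GRK05,Nar26}, and thresholds for high powers of grids and other wide spanning structures are studied in~\cite{Esp26}. However, we know of no hitting time result for factors other than perfect matchings, or for any power of a Hamilton cycle beyond the first.

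Recently, Ignasiak and Lichev~\cite{IL25} studied the process in which the radius is fixed and the points arrive one by one. They proved hitting time results for $k$-connectivity and Hamiltonicity, and showed that these properties persist once they hold, although new points could in principle destroy them. They also analysed the geometric power of choice of M\"uller and Sp\"ohel~\cite{MS15}, in which an agent keeps one point out of each pair. At the end of their paper, they suggested that similar results hold for $H$-factors, with the degree condition replaced by the requirement that every vertex lies in a copy of $H$.

We show that this is false, and we determine what is true instead. In a sparse spot of a geometric graph, several vertices may sit at almost the same place and compete for the same few neighbours. Each of them may lie in a copy of $H$ although they cannot be covered simultaneously. Our main result is that this competition is the only obstruction, for all factors and for all powers of Hamilton cycles. Small dense clusters have long been known to matter in continuum percolation~\cite{Ale93}, and pairs of vertices enter the hitting time for the Maker--Breaker perfect matching game on geometric graphs~\cite{BDFMS14}. For factors, the relevant clusters turn out to be arbitrarily large.

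\subsection{Notation}

\head{General and geometric notation.} The dimension $d\ge2$ is fixed, and $\theta$ is the volume of the Euclidean unit ball in $\bbR^d$. We write $B(x,\rho)$ for the closed ball with centre $x$ and radius $\rho$, and $A(x,\rho_1,\rho_2)=B(x,\rho_2)\setminus B(x,\rho_1)$.

\head{Graph-theoretic notation.} A \emph{clique} is a non-empty set of pairwise adjacent vertices. Copies of graphs need not be induced. The path with four vertices is denoted by $P_4$. The $k$-th power of a graph joins all pairs of vertices at distance at most $k$ in it.

\head{Model-specific notation.} Let $(X_i)_{i\ge1}$ be independent uniform points in $\bbT^d=\bbR^d/\bbZ^d$. The graph $G_t$ has vertices $X_1,\dots,X_t$, with an edge between any two of them at distance at most $r$. We set
\[L=\log(1/r)\qquad\text{and}\qquad N=r^{-d}.\]
For an integer $b\ge1$, the \emph{$i$-th tuple} consists of the points $X_{b(i-1)+1},\dots,X_{bi}$.

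\head{Probabilistic notation.} Asymptotic notation refers to $r\to0$, and an event holds \emph{with high probability} (whp) if its probability tends to $1$. Implicit constants may depend on all fixed parameters.

\subsection{Main results}

Let $H$ be a graph with $h\ge2$ vertices, none of them isolated. A set of vertices of a graph $G$ is \emph{$H$-coverable} if it lies in a union of vertex-disjoint copies of $H$ in $G$. For $s\ge1$, define
\[\tau_{H,s}=\min\{t\ge1:\text{ every clique of $G_t$ with at most $s$ vertices is $H$-coverable}\}.\]
There is no $H$-factor before time $\tau_{H,s}$. The suggestion in~\cite{IL25} is that one appears at time $\tau_{H,1}$.

\begin{theorem}\label{thm:factor}
There is an integer $C=C(d)$ such that the following holds for every $H$ as above and $s=Ch$. With high probability, for every $t$ divisible by $h$, the following statements are equivalent:
\begin{enumerate}[(i)]
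\item $G_t$ has an $H$-factor;
\item every clique of $G_t$ is $H$-coverable;
\item $t\ge\tau_{H,s}$.
\end{enumerate}
Moreover, if $H$ is connected, there is a deterministic $\lambda_H(r)=dL+O(\log L)$ such that, for every $x\in\bbR$,
\[\bbP\big(\theta r^d\tau_{H,s}\le\lambda_H(r)+x\big)\to\exp(-\e^{-x}).\]
\end{theorem}

The second result shows that single vertices do not suffice, and that the bound $s=O(h)$ has the right order.

\begin{theorem}\label{thm:counter}
For every $s\ge1$, there is a connected graph $H$ with $1+d^2(d+1)s$ vertices such that whp $G_t$ has no $H$-factor for any $t\le\tau_{H,s}+(2\theta)^{-1}r^{-d}\log L$.
\end{theorem}

For $d=2$ and $s=1$, the graph $H$ consists of two copies of $K_6$ joined by a path with two edges.

We turn to more general spanning structures. Fix integers $h,w\ge1$ and $k\ge0$. A \emph{necklace} is a graph $F$ on $\bbZ$ without isolated vertices such that:
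\begin{itemize}
\item $F$ is invariant under translation by $h$, and adjacent integers differ by at most $w$;
\item for every $i$, the integers in the \emph{joint} $\{ih+1,\dots,ih+k\}$ are pairwise adjacent, and no edge joins an integer at most $ih$ to an integer larger than $ih+k$.
\end{itemize}
For $t>2w$ divisible by $h$, let $F_t$ be the quotient of $F$ with vertex set $\bbZ/t\bbZ$. The graphs $F_t$ include all $H$-factors ($k=0$), the $k$-th powers of cycles ($h=1$, $w=k$), the Cartesian products of $K_k$ with a cycle, and cycles with periodically attached trees.

A \emph{segment} is a subgraph of $F$ induced by $\{ih+1,\dots,jh+k\}$ with $i<j$. A set $S$ of vertices of $G$ is \emph{$\ell$-coverable} if it lies in a union of vertex-disjoint copies of segments, and no vertex of $S$ is among the first or the last $k\ell$ vertices of these copies. For $H$-factors, this is the same as being $H$-coverable. For powers of cycles, it means that $S$ lies on disjoint $k$-th powers of paths, away from their ends.

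\begin{theorem}\label{thm:necklace}
For every necklace $F$, there are constants $s$ and $\ell$ with the following properties.
\begin{enumerate}[(a)]
\item Let $\tau_F$ be the first $t\ge1$ such that every clique of $G_t$ with at most $s$ vertices is $\ell$-coverable. Then whp $\theta r^d\tau_F=dL+O(\log L)$ and, for every $t>2w$ divisible by $h$, the graph $G_t$ contains $F_t$ if and only if $t\ge\tau_F$.
\item Let $n\to\infty$ along the multiples of $h$. With probability tending to $1$, simultaneously for all radii, the geometric graph on $X_1,\dots,X_n$ contains $F_n$ if and only if each of its cliques with at most $s$ vertices is $\ell$-coverable.
\end{enumerate}
\end{theorem}

In two important cases, the criterion reduces to single vertices and we can locate the hitting time. For a graph $J$, let $\tau_J$ be the first $t\ge1$ such that the neighbourhood of every vertex of $G_t$ contains a copy of $J$. Call a set of points \emph{$J$-free} if the geometric graph of radius $1$ on it contains no copy of $J$. Let $\kappa(J)$ be the largest size of a $J$-free subset of the unit ball, and let $p(J)$ be the probability that $\kappa(J)$ independent uniform points of this ball are $J$-free. Being $J$-free is an open condition, so $p(J)>0$.

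\begin{theorem}\label{thm:explicit}
Fix $h\ge2$. With high probability, $G_t$ has a $K_h$-factor for every $t\ge\tau_{K_{h-1}}$ divisible by $h$, and $G_t$ contains the square of a Hamilton cycle for every $t\ge\tau_{P_4}$. Moreover, for $J\in\{K_{h-1},P_4\}$, $\kappa=\kappa(J)$ and $x\in\bbR$,
\[\bbP\big(\theta r^d\tau_J\le dL+(\kappa+1)\log(dL)+x\big)\to\exp\Big(-\frac{p(J)}{\theta\,\kappa!}\,\e^{-x}\Big).\]
We have $\kappa(P_4)=3\kappa(K_2)$. If $d=2$, then $\kappa(P_4)=15$ and $\kappa(K_{h-1})=6h-13$ for $h\ge3$.
\end{theorem}

\begin{remark}
Both conditions in Theorem~\ref{thm:explicit} are clearly necessary. In the plane, a triangle factor therefore appears in the same window as minimum degree $6$, and the square of a Hamilton cycle in the same window as minimum degree $16$.
\end{remark}

Our last result concerns the offline $b$-choice process, in which an agent sees the first $t$ tuples and selects one point from each. Let $\tau_H^{(b)}$ be the first $t\ge1$ such that each of the first $t$ tuples contains a vertex lying in a copy of $H$ in $G_{bt}$. In contrast with Theorem~\ref{thm:counter}, this condition on single vertices is sufficient as soon as there is a choice.

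\begin{theorem}\label{thm:choice}
Fix $b\ge2$ and a connected graph $H$ with $h\ge2$ vertices. With high probability, $\theta r^d\tau_H^{(b)}=dL/b^2+O(\log L)$ and the following holds for every $t$ divisible by $h$. One can select one point from each of the first $t$ tuples so that the selected points induce a graph with an $H$-factor if and only if $t\ge\tau_H^{(b)}$.
\end{theorem}

Here the selection may depend on $t$.

\head{Outline of the proofs.} We start from the scheme of~\cite{BBKMW11}, which is also used in~\cite{IL25}. The torus is tessellated by small cells, and the well-populated cells form a connected \emph{sea} in which any necklace can be laid out. The vertices which cannot reach the sea directly form \emph{islands} of small diameter.

For Hamilton cycles, an island is a clique which can be entered and left along single edges. For us this is not enough, since an island may have many vertices and no two of them need have the same neighbours. We therefore search for the emptiest annulus around each island by descending through dyadic scales. The nearly empty annulus is so costly that the thin shell just outside it must be well populated in all directions. This lets us absorb the island in boundedly many pieces, except possibly for a \emph{core} of bounded size. Cores are cliques, and they are the only sets to which we apply the hypothesis. For connected necklaces, we must also lead the given cover of a core back to the sea, and here Jung's theorem is used.

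The persistence of the structures follows from a short exchangeability argument which does not need the exact location of the hitting time. The limit laws come from a Poisson approximation and a change of intensity. Each further vertex of a cluster costs a factor of order $L^{d-1}$, while each further neighbour gains a factor of order $L$; balancing these gives Theorems~\ref{thm:counter} and~\ref{thm:explicit}. Finally, an agent with a choice can discard all vertices of a cluster but one, which explains Theorem~\ref{thm:choice}.

\head{Plan of the paper.} Section~\ref{sec:prelim} collects preliminary results. Section~\ref{sec:one} proves Theorem~\ref{thm:necklace} and the equivalences in Theorem~\ref{thm:factor}. Section~\ref{sec:limit} proves the limit laws and Theorems~\ref{thm:counter} and~\ref{thm:explicit}. Section~\ref{sec:choice} treats the offline choice process, and Section~\ref{sec:end} lists some open problems.

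\section{Preliminaries}\label{sec:prelim}

From now on, we rescale all lengths by $1/r$. Thus the torus has volume $N$, and two vertices are adjacent when their distance is at most $1$.

\subsection{Probabilistic tools}

We use the following standard forms of Chernoff's bound; see e.g.~\cite[Appendix~A]{AS16}.

\begin{lemma}\label{lem:chernoff}
Let $X$ be a binomial or Poisson variable with mean $\mu$. Then $\bbP(X\le y)\le\e^{-\mu}(\e\mu/y)^y$ for $0<y\le\mu$, and $\bbP(X\ge y)\le(\e\mu/y)^y$ for $y\ge\mu$. Also, $\bbP(X\le\mu/2)\le\e^{-\mu/8}$, and $\bbP(|X-\mu|\ge\gamma\mu)\le2\e^{-\gamma^2\mu/3}$ for $\gamma\in(0,1]$.
\end{lemma}

\begin{lemma}[Theorem~1 in~\cite{AGG89}]\label{lem:AGG}
Let $(I_q)$ be a finite family of indicator variables with sum $W$. Suppose that, for each $q$, there is a set $\Gamma_q\ni q$ such that $I_q$ is independent of $(I_{q'})_{q'\notin\Gamma_q}$. Then
\[|\bbP(W=0)-\e^{-\mathbb EW}|\le\sum_q\sum_{q'\in\Gamma_q}\mathbb EI_q\,\mathbb EI_{q'}+\sum_q\sum_{q'\in\Gamma_q\setminus\{q\}}\mathbb E[I_qI_{q'}].\]
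\end{lemma}

\subsection{Geometric preliminaries}

The next lemma says that a clique lying outside a hole has common neighbours outside the hole.

\begin{lemma}\label{lem:escape}
There are $\sigma\in(0,1/8)$ and $\eps_0>0$, depending only on $d$, with the following property. Let $Q\subseteq\bbR^d$ be a non-empty finite set of diameter at most $1+\eps_0$ which is disjoint from $B(x,1-\eps_0)$. Then $\bigcap_{y\in Q}B(y,1)$ contains a ball of radius $\sigma$ disjoint from $B(x,1)$.
\end{lemma}

\begin{proof}
Set $j=\sqrt{d/(2d+2)}$ and $\sigma=(\sqrt{1-j^2}-j)/4$. Let $B(z,\rho)$ be the smallest ball containing $Q$. Jung's theorem~\cite{Jun01} gives $\rho\le(1+\eps_0)j$. The centre $z$ is a convex combination of points $y\in Q$ with $|y-z|=\rho$. Averaging $|y-x|^2$ with the same weights gives $|z-x|^2+\rho^2\ge(1-\eps_0)^2$.

The ball $B(z,1-\rho)$ lies in $B(y,1)$ for every $y\in Q$. Its furthest point from $x$ is at distance $|z-x|+1-\rho$, which is at least $1+3\sigma$ when $\eps_0$ is small. The ball of radius $\sigma$ which touches $B(z,1-\rho)$ at this point from the inside is as required.
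\end{proof}

\subsection{Preliminaries on random geometric graphs}

Fix $b\ge1$ and define
\begin{equation}\label{eq:tminus}
t_-=\Big\lfloor\frac{N(dL-2\log L)}{b^2\theta}\Big\rfloor.
\end{equation}
We take $b=1$ everywhere except in this subsection and in Section~\ref{sec:choice}.

\begin{lemma}\label{lem:isolated}
With high probability, for every $t\in[1,t_-]$, one of the first $t$ tuples consists of isolated vertices of $G_{bt}$.
\end{lemma}

\begin{proof}
Let $t_1=\lfloor N/L\rfloor$. Call one of the first $t_1$ tuples \emph{spaced} if each of its points is at distance more than $2$ from all other vertices of $G_{bt_1}$. A given tuple fails to be spaced with probability $O(1/L)$. Hence whp the first tuple is spaced, which settles the case $t\le t_1$, and so are at least $t_1/2$ tuples.

Condition on $G_{bt_1}$. A spaced tuple consists of isolated vertices of $G_{bt_-}$ with probability at least $(1-b\theta/N)^{bt_-}=(1+o(1))L^2/N$. For different spaced tuples, these events ask for disjoint regions to receive no new point, so they are pairwise negatively correlated. The number of them which occur has mean $\Omega(L)$ and variance at most its mean. By Chebyshev's inequality, whp one of them occurs.
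\end{proof}

A \emph{covering rule} declares some vertex sets of each graph to be \emph{covered}. We require that it is invariant under isomorphisms, that a covered set stays covered when vertices are added to the graph, and that an isolated vertex is never covered. Examples are $H$-coverability, $\ell$-coverability with $\ell\ge w$, and the rule that each vertex of the set has a copy of $J$ in its neighbourhood.

\begin{lemma}\label{lem:monotone}
Let $b=1$, and fix a covering rule, $s\ge1$ and $C>0$. Let $\tau$ be the first $t\ge1$ such that all cliques of $G_t$ with at most $s$ vertices are covered. Then whp $\tau>t_-$, and these cliques are covered at every time $t$ with $\tau\le t\le t_-+CN\log L$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:isolated}. Next, reveal the set $\{X_1,\dots,X_t\}$ without the order of its points. If $G_t$ has an uncovered clique with at most $s$ vertices, fix one, say $S$. Unless $X_t\in S$, the set $S$ is also an uncovered clique of $G_{t-1}$. Hence the property holds at time $t-1$ and fails at time $t$ with probability at most $s/t$. The sum of $s/t$ over $t_-<t\le t_-+CN\log L$ is $O(\log L/L)$.
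\end{proof}

Next, we describe the coarse structure of $G_{bt_-}$. The notion of the sea comes from~\cite{BBKMW11}, and volume bounds of the type below appear in~\cite{BBKMW11,IL25,Pen03}. We give a direct proof of the version we need.

Fix a small constant $\delta>0$ and partition the torus into congruent cubes, called \emph{cells}, with side length in $[\delta/2,\delta]$. Set $M=\lceil\sqrt L\rceil$ and $R=\log L$. A cell is \emph{full} if it contains at least $M$ vertices of $G_{bt_-}$. Two cells are \emph{close} if their union has diameter at most $1$. The \emph{sea} is the largest family of full cells which is connected under this relation. A cell is \emph{attached} if it belongs to the sea or is close to a sea cell; note that a full attached cell belongs to the sea. A point is attached if its cell is. All these notions refer to time $t_-$, even when we study later times.

\begin{lemma}\label{lem:sea}
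Fix $\eta\in(0,1)$, and let $\delta$ be small in terms of $\eta$ and $d$. With high probability:
\begin{enumerate}[(a)]
\item the non-full cells meeting any ball of radius $R$ have total volume at most $(b+\eta)\theta$;
\item if $b\ge2$, at most $N^{1-1/b+2\eta/3}$ cells are not attached;
\item if $b=1$, the cells which are not attached form \emph{islands} of diameter at most $C_d\eta$ at mutual distance at least $R/3$, where $C_d$ depends only on $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chernoff} and~\eqref{eq:tminus}, a given family of $O(1)$ cells of total volume $v$ contains no full cell with probability at most
\begin{equation}\label{eq:nonfull}
N^{-v/(b\theta)+o(1)}.
\end{equation}
There are $N^{1+o(1)}$ such families of diameter $O(R)$. A union bound proves (a), which we assume from now on. In particular, at most $U=O(1)$ non-full cells meet any ball of radius $R$.

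Start with the non-full cells, regarded as axis-parallel boxes. As long as two boxes are at $\ell_\infty$-distance at most $2$, replace them by the smallest box containing both. A box assembled from $i$ cells has $\ell_\infty$-diameter at most $3i-2$. The first box assembled from more than $U$ cells would use at most $2U$ of them and contradict (a). Hence all final boxes have diameter $O(1)$. As $d\ge2$, the cells touching a box from the outside form a connected layer, and this layer meets no other box. Therefore the cells outside the boxes are connected, and they all belong to the sea.

Let $Y$ be the union of the unattached cells in some collection of boxes of total diameter $O(R)$, and suppose that $Y\ne\varnothing$. Let $q$ be a cell close to a cell of $Y$. It is not in the sea, so it lies in the same box as that cell. If $q$ is full, then it is unattached and so $q\subseteq Y$. Thus, writing $Y^\circ$ for the set of centres of the cells of $Y$ and $\Delta$ for the diameter of a cell, every point outside $Y$ within distance $1-2\Delta$ of $Y^\circ$ lies in a non-full cell.

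Choose $y_1,y_2\in Y^\circ$ at maximum distance $D$. Let $e$ be a unit vector with $y_1-y_2=De$, let $e'$ be a unit vector orthogonal to $e$, and let $y_3\in Y^\circ$ maximise $\langle\cdot,e'\rangle$. The three sets
\begin{gather*}
\{z\in B(y_1,1-2\Delta):\langle z-y_1,e\rangle>\Delta\},\qquad\{z\in B(y_2,1-2\Delta):\langle y_2-z,e\rangle>\Delta\},\\
\{z\in B(y_3,1-2\Delta):\langle z-y_3,e'\rangle>\Delta,\ \langle y_2,e\rangle\le\langle z,e\rangle\le\langle y_1,e\rangle\}
\end{gather*}
are disjoint from each other and from $Y$. Hence, for some $c=c(d)>0$, the non-full cells within distance $1$ of $Y$ have total volume at least
\begin{equation}\label{eq:halfballs}
(1-\eta)\theta+c\min\{D,1\}.
\end{equation}

Apply this to a single box. Every unattached cell is then within distance $O(1)$ of a bounded family of non-full cells of volume at least $(1-\eta)\theta$. Now~\eqref{eq:nonfull} and Markov's inequality give (b). For (c), fix an unattached point $y$ and use all boxes meeting $B(y,R/2)$. Comparing~\eqref{eq:halfballs} with (a) gives $\min\{D,1\}\le2\eta\theta/c$. We shall only use values $\eta<c/(2\theta)$, for which this bounds $D$ and proves (c); to cover larger $\eta$ as well, apply (c) with a smaller value.
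\end{proof}

\section{Hitting times in the 1-choice process}\label{sec:one}

Throughout this section, $b=1$ and $F$ is a fixed necklace with parameters $h,w,k$.

\subsection{Laying out a necklace in the sea}

Let $\cS$ be a family of cells which is connected under closeness, and let $G$ be a graph on a finite set of points in which all pairs at distance at most $1$ are adjacent. A \emph{strand at $q\in\cS$} is a copy in $G$ of the subgraph of $F$ induced by an interval of at least $2w$ integers, whose first $w$ and last $w$ vertices lie in $q$.

Most strands will be obtained as follows. Let $Q_0,\dots,Q_p$ be vertex sets such that each $Q_{i-1}\cup Q_i$ is a clique and $Q_p$ lies in a cell $q\in\cS$. Choose two blocks of $w$ vertices in each of $Q_1,\dots,Q_p$, disjoint from each other and from $Q_0$. List the first blocks in the order $Q_p,\dots,Q_1$, then all of $Q_0$, and then the second blocks in the order $Q_1,\dots,Q_p$. Any two entries at distance at most $w$ in this list are adjacent, so the list is a strand at $q$. We say that $Q_0$ is \emph{absorbed through} $Q_1,\dots,Q_p$.

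\begin{lemma}\label{lem:layout}
For every $C$, there is $M_0=M_0(C,\delta,F,d)$ with the following property. Suppose that $G$ has $t$ vertices, where $h$ divides $t$, and contains a family of disjoint strands such that:
\begin{itemize}
\item at most $C$ strands are at any given cell;
\item every cell of $\cS$ contains at least $M_0$ vertices outside the strands;
\item every vertex outside the strands lies in a cell which belongs to $\cS$ or is close to a cell of $\cS$.
\end{itemize}
Then $G$ contains $F_t$.
\end{lemma}

\begin{proof}
For each cell outside $\cS$ which contains vertices outside the strands, absorb these vertices through a close cell of $\cS$. This adds $O(1)$ strands at each cell, and afterwards all unused vertices lie in cells of $\cS$.

Follow a closed walk around a spanning tree of $\cS$, which visits each cell $O(1)$ times, and write down a list of vertices. At each visit to a cell $q$, begin with $w$ unused vertices of $q$. At the first visit, continue with all strands at $q$. Before each strand, insert fewer than $h$ unused vertices of $q$, so that the position of its first vertex agrees modulo $h$ with the integer it represents. At the last visit, finish with all remaining vertices of $q$. If $M_0$ is large, we never run out of vertices.

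The list contains every vertex once. Consider two entries at cyclic distance at most $w$. If they belong to the same strand, they are adjacent whenever $F_t$ requires it. Otherwise they lie in equal or close cells, and so they are adjacent. Hence the list is a copy of $F_t$.
\end{proof}

\subsection{The structure near an island}\label{sec:fine}

Fix a finite set $\cU$ of unit vectors such that every direction is within $5^\circ$ of one of them. For a constant $a\ge1$ chosen below, a point $x$, a small $\rho>0$ and $u\in\cU$, we define three sets of points $y$ in terms of the angle between $y-x$ and $u$:
\begin{itemize}
\item the \emph{cone}: $a\rho<|y-x|\le1$, and the angle is at most $5^\circ$;
\item the \emph{wide cone}: $a\rho<|y-x|\le1.1$, and the angle is at most $45^\circ$;
\item the \emph{cap}: $1<|y-x|\le1+a\rho/20$, and the angle is at most $5^\circ$.
\end{itemize}
The cone has diameter at most $1$. If $y$ is in the wide cone and $z$ is in the cap, then $2\cos50^\circ>1.28$ gives
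\begin{equation}\label{eq:cap}
|y-z|^2\le|z-x|^2+|y-x|^2-1.28|y-x|\le1+0.15a\rho-0.18a\rho<1.
\end{equation}
The cap has volume at least $c_0a\rho$, where $c_0>0$ depends only on $d$.

We now choose the constants, in this order.
\begin{enumerate}[1.]
\item Fix $a\ge1$ with $c_0a\ge9(d+2)\theta$, and set $a'=4a+2$.
\item Fix $\rho_0>0$ with $(a'\rho_0)^d\le\rho_0$ and $a'\rho_0\le1/4$.
\item Fix $\eta>0$ with $C_d\eta\le\rho_0/2$ and $4\eta<\sigma^d$, where $C_d$ and $\sigma$ come from Lemmas~\ref{lem:sea} and~\ref{lem:escape}. Then fix a sufficiently small $\delta$.
\item Let $n_0$ be $|\cU|$ plus an upper bound on the number of cells meeting a ball of radius $2$. Let $n_1$ be such that a ball of radius $a$ is covered by $n_1$ balls of radius $1/4$ centred in it.
\item Set $K=2wn_0n_1$, $C_0=K+d+3$ and $C_1=K+d+2+2d(d+1)C_0$. Finally, fix integers $s\ge C_1+1$ and $\ell\ge(K+s+2)(k+h)+w$.
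\end{enumerate}
The constants in the first four steps depend only on $d$. Hence we may take $s$ to be $w$ times a constant depending on $d$.

The \emph{scales} are the numbers $\rho_0,\rho_0/2,\rho_0/4,\dots,\rho_*$, where the last one satisfies
\[C_0\log L/L\le\rho_*<2C_0\log L/L.\]
Fix a \emph{net} of at most $NL^d$ points such that every point of the torus is within distance $\rho_*/4$ of a net point. For a scale $\rho$, call a net point $x$ \emph{$\rho$-poor} if $A(x,a'\rho,1-\rho)$ contains fewer than $K$ vertices of $G_{t_-}$. Let $t_+$ be the smallest multiple of $h$ above $t_-+C_2N\log L$, where $C_2$ is a sufficiently large constant.

\begin{lemma}\label{lem:poor}
With high probability:
\begin{enumerate}[(a)]
\item for every scale $\rho$ and every $\rho$-poor point $x$, each cap of $(x,\rho)$ contains $\Omega(\log L)$ vertices of $G_{t_-}$;
\item for every $\rho_*$-poor point $x$, the graph $G_{t_+}$ has at most $s$ vertices in $B(x,a\rho_*)$ and at least $K$ vertices in $A(x,a\rho_*,1-a\rho_*)$.
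\end{enumerate}
\end{lemma}

\begin{proof}
Set $\nu=t_-/N$, so that $L\le\theta\nu\le dL$ and $\e^{-\theta\nu}=O(L^2/N)$. The annulus $A(x,a'\rho,1-\rho)$ has volume at least $\theta(1-(d+1)\rho)$. By Lemma~\ref{lem:chernoff},
\begin{equation}\label{eq:poor}
\bbP(x\text{ is $\rho$-poor})=O\big(N^{-1}L^{K+2}\e^{(d+1)\theta\nu\rho}\big).
\end{equation}
Condition on the points of $G_{t_-}$ which lie in the annulus, assuming that there are fewer than $K$ of them. The other points are then independent and uniform outside the annulus. The number of them in a given cap is binomial with mean at least $(1-o(1))c_0a\rho\nu=\Omega(\log L)$. It is below half of its mean with probability at most $\e^{-(d+2)\theta\nu\rho}$. Since $\e^{-\theta\nu\rho}\le L^{-C_0}$, a union bound over the net points, the $O(\log L)$ scales and the directions proves (a).

By~\eqref{eq:poor}, the expected number of $\rho_*$-poor points is $O(L^{C_1})$. Conditionally on $x$ being such a point, the ball $B(x,a\rho_*)$ contains at least $s$ vertices of $G_{t_+}$ with probability at most $O(L\rho_*^d)^s=L^{-(d-1)s+o(1)}$. Also, if $C_2$ is large, the probability that fewer than $K$ of the points $X_{t_-+1},\dots,X_{t_+}$ land in $A(x,a\rho_*,1-a\rho_*)$ is at most $L^{-C_1-1}$. Another union bound proves (b).
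\end{proof}

Assume the conclusions of Lemmas~\ref{lem:sea} and~\ref{lem:poor}. For each island $Y$, choose a net point $x$ with $Y\subseteq B(x,\rho_0)$. If $x$ is not $\rho_0$-poor, call $Y$ \emph{shallow}. Otherwise, start from the pair $(x,\rho_0)$ and repeat the following step. If the current pair is $(x,\rho)$ with $\rho>\rho_*$, and some net point $x'$ with $|x'-x|\le(a+1)\rho$ is $(\rho/2)$-poor, move to $(x',\rho/2)$.

We call the final pair $(x,\rho)$ the \emph{centre} and the \emph{scale} of $Y$. The centre is $\rho$-poor. The total displacement is at most $2(a+1)\rho_0$, so
\begin{equation}\label{eq:island}
Y\subseteq B(x,1/4).
\end{equation}
If $\rho=\rho_*$, the set of vertices in $B(x,a\rho_*)$ is called the \emph{core} of $Y$. Up to time $t_+$, a core is empty or is a clique with at most $s$ vertices.

For an island with centre $x$ and scale $\rho$, split $A(x,a\rho,2)$ into at most $n_0$ \emph{parts}, each contained in a cone or in the intersection of a cell with $A(x,1,2)$. By~\eqref{eq:island} and Lemma~\ref{lem:sea}(c), all cells meeting $A(x,1,2)$ are attached. By Lemma~\ref{lem:poor}(a), each cap contains $\omega(1)$ vertices of $G_{t_-}$ in a single cell. Together with~\eqref{eq:cap}, this shows the following.
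\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} Every clique contained in a part or in a wide cone can be absorbed through at most two sets, each consisting of $\omega(1)$ attached vertices of $G_{t_-}$ within distance $3$ of $x$.
\end{enumerate}
Indeed, for a clique in a wide cone we use the vertices of the cap in one cell, followed by a sea cell close to that cell. For a part inside a cell, a close sea cell is enough.

If $\rho=\rho_*$, we have one more property.
\begin{enumerate}[label=\textbf{A\arabic*},start=2]
\item\label{A2} Every ball of radius $\sigma$ in $A(x,1,R/4)$ contains a sea cell. Any two sea cells in such balls within distance $O(1)$ of $x$ are joined by a path of $O(1)$ close sea cells.
\end{enumerate}
To see this, note that the cells inside $A(x,a'\rho_*,1-\rho_*)$ are not full and have total volume at least $(1-\eta)\theta$. By Lemma~\ref{lem:sea}(a), the non-full cells in $A(x,1,R/4)$ have total volume at most $2\eta\theta$. The cells inside a ball of radius $\sigma$ have total volume at least $\theta\sigma^d/2>2\eta\theta$, so one of them is full. This cell lies in no island, so it belongs to the sea. For the second statement, use $d\ge2$ to join the two balls by $O(1)$ balls of radius $\sigma$ which avoid $B(x,1)$ and whose consecutive centres are at distance at most $1/2$.

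\subsection{From cores to spanning structures}

\begin{proposition}\label{prop:main}
With high probability, the following holds for all $t\ge t_-$ divisible by $h$ and all $r'\ge1$. Let $G$ be the geometric graph of radius $r'$ on $X_1,\dots,X_t$. If $t\ge t_+$, or if every core is $\ell$-coverable in $G$, then $G$ contains $F_t$.
\end{proposition}

\begin{proof}
For each island $Y$, we cover the vertices in $Y$ by $O(1)$ disjoint strands at sea cells. These strands will lie within distance $O(1)$ of $Y$ and use $O(1)$ attached vertices. The islands are far apart and the sea cells contain $\omega(1)$ vertices, so Lemma~\ref{lem:layout} then applies with $\cS$ equal to the sea.

Suppose first that $Y$ is shallow, and let $x$ be its net point. At least $K$ vertices lie in $A(x,a'\rho_0,1-\rho_0)$. They are attached and adjacent to all vertices in $Y$, and $2w$ of them lie in one cell. We absorb all vertices in $Y$ through these and a close sea cell.

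Now let $Y$ have centre $x$ and scale $\rho$. It suffices to cover the vertices in $Y\cap B(x,a\rho)$. Indeed, the vertices of $Y$ which remain after that lie in the cones, and by~\ref{A1} they can be absorbed one cone at a time. We distinguish four cases.

\head{Case 1: $\rho>\rho_*$.} Cover $B(x,a\rho)$ by at most $n_1$ balls $B(x',\rho/2)$, where each $x'$ is a net point with $|x'-x|\le(a+1)\rho$. Split the vertices in $Y\cap B(x,a\rho)$ into groups accordingly. The descent has stopped, so no such $x'$ is $(\rho/2)$-poor. Hence at least $K$ vertices lie in $A(x',a'\rho/2,1-\rho/2)$. They are adjacent to the whole group of $x'$, and they lie in $A(x,a\rho,2)$ because $a'/2-(a+1)=a$. At least $K/n_0=2wn_1$ of them lie in one part.

We may therefore assign disjoint sets of $2w$ vertices to the groups, each set lying in one part and being completely joined to its group. We absorb each group through its set, followed by the sets given by~\ref{A1}.

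\head{Case 2: $\rho=\rho_*$ and at least $K$ vertices lie in $A(x,a\rho_*,1-a\rho_*)$.} These vertices are adjacent to the whole core, so we argue as in Case~1 with a single group. By Lemma~\ref{lem:poor}(b), this case applies whenever $\rho=\rho_*$ and $t\ge t_+$.

\head{Case 3: $\rho=\rho_*$ and $r'\ge1+2a\rho_*$.} The vertices in a cap are adjacent to the whole core. We absorb the vertices in $Y\cap B(x,a\rho_*)$ through the vertices of a cap in one cell and a close sea cell.

\head{Case 4: none of the above holds.} Then $\rho=\rho_*$, $t<t_+$ and $r'=1+o(1)$. The core $Z$ has at most $s$ vertices and is $\ell$-coverable. Moreover, the ball $B_0=B(x,1-a\rho_*)$ contains fewer than $K+s$ vertices.

Take copies of segments which witness that $Z$ is $\ell$-coverable. By passing to subsegments around the vertices of $Z$, we may assume that they have $O(1)$ vertices in total. A connected component of one of these copies which meets $Z$ lies within distance $O(1)$ of $x$. We move every other component onto unused vertices of a sea cell given by~\ref{A2}. Now all copies lie within distance $O(1)$ of $x$. It remains to turn each of them into a strand.

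Suppose that $k\ge1$. The first $k\ell$ vertices of a copy include $K+s$ disjoint joints, so one of these joints avoids $B_0$. The same is true of the last $k\ell$ vertices. Shorten the copy so that it begins and ends with these two joints; it loses no vertex of $Z$. Each joint is a clique of $G$, so Lemma~\ref{lem:escape} and~\ref{A2} give sea cells $q$ and $q'$ which are completely joined to the first and to the last joint, respectively. If $k=0$, let $q=q'$ be any sea cell given by~\ref{A2} within distance $O(1)$ of $x$.

Put $w$ unused vertices of $q$ before the copy. After it, put $w$ unused vertices from each cell on a path of $O(1)$ close sea cells from $q'$ to $q$. No edge of $F$ jumps over a joint, so the result is a strand at $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necklace}]
Suppose that a graph on $t\ge t_-$ vertices contains $F_t$. Then each of its cliques with at most $s$ vertices is $\ell$-coverable: some stretch of about $t/s$ consecutive vertices of $F_t$ avoids the clique, and we cut $F_t$ open in the middle of this stretch.

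Assume the conclusions of Lemmas~\ref{lem:isolated} and~\ref{lem:monotone} and of Proposition~\ref{prop:main}. For $t\le t_-$, the graph $G_t$ has an isolated vertex and so contains no $F_t$. For $t_-<t<\tau_F$, it contains no $F_t$ by the previous paragraph. For $t\ge t_+$ divisible by $h$, it contains $F_t$, and in particular $t_-<\tau_F\le t_+$. For $\tau_F\le t\le t_+$, all cores are $\ell$-coverable by Lemma~\ref{lem:monotone}, so Proposition~\ref{prop:main} applies again. This proves (a).

For (b), choose $r$ so that $t_-=n$. For radii up to $r$, there is an isolated vertex, so both properties fail. For larger radii, the equivalence follows from the first paragraph and Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:factor}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. The implication (iii)$\Rightarrow$(i) is Theorem~\ref{thm:necklace}(a) for the necklace formed by disjoint copies of $H$, which has $k=0$ and $w=h-1$. As noted in Section~\ref{sec:fine}, we may take $s=C(d)h$.
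\end{proof}

\section{Limit laws and the size of the obstructions}\label{sec:limit}

In this section, we let the points arrive at the jump times of an independent Poisson process of rate $N$. The set $\cP_\nu$ of points present at time $\nu$ is then a Poisson process of intensity $\nu$. We always write $\lambda=\theta\nu$. If $\nu=O(L)$, then whp $|\cP_\nu|/N=\nu+o(1)$.

Let $\bbP^0_\nu$ be the law of a Poisson process of intensity $\nu$ in $\bbR^d$ with an extra point at the origin. By the Mecke formula~\cite[Theorem~4.1]{LP17}, the expected number of vertices of $\cP_\nu$ with a given translation-invariant local property is $N\nu$ times the $\bbP^0_\nu$-probability that the origin has this property.

\subsection{A Poisson approximation}

Consider one of two covering rules: $H$-coverability for a connected graph $H$, with any fixed $s\ge1$; or the presence of $J$ in the neighbourhood, with $s=1$ and $h=|V(J)|+1$. Let $\tau$ be the hitting time from Lemma~\ref{lem:monotone}.

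Fix a large constant $K_1$. Call a vertex \emph{light} if its degree is at most $K_1$, and \emph{heavy} otherwise. A unit ball can be split into $O(1)$ sets of diameter at most $1$, so we may assume that every heavy vertex lies in a clique with $3sh$ vertices. Heavy vertices can then be covered greedily. Hence a clique with at most $s$ vertices is covered if and only if the set of its light vertices is empty or covered.

Call a vertex \emph{bad} if it lies in an uncovered clique of at most $s$ light vertices. Give the vertices independent uniform labels, and call a bad vertex a \emph{leader} if its label is smaller than those of its bad neighbours. All cliques with at most $s$ vertices are covered if and only if there is no leader. Whether a vertex is a leader depends only on the points within distance $h+3$ of it.

Define $f(\lambda)=\nu\,\bbP^0_\nu(0\text{ is a leader})$. Isolated vertices are leaders and leaders are light, so
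\begin{equation}\label{eq:fbounds}
\nu\e^{-\lambda}\le f(\lambda)=O(\nu\lambda^{K_1}\e^{-\lambda}),\qquad\text{and also}\qquad f(\lambda)\ge\frac{\nu}{K_1+1}\,\bbP^0_\nu(0\text{ is bad}).
\end{equation}

\begin{lemma}\label{lem:poisson}
If $\lambda=dL+O(\log L)$ and $x\in\bbR$ is fixed, then
\[f(\lambda+x)=(\e^{-x}+o(1))f(\lambda)\qquad\text{and}\qquad\bbP(\theta\tau/N\le\lambda)=\e^{-Nf(\lambda)}+o(1).\]
\end{lemma}

\begin{proof}
Let $\nu'=\nu+x/\theta$, and let $v$ be the volume of $B=B(0,h+3)$. On configurations with $m$ points in $B$ apart from the origin, the density of $\bbP^0_{\nu'}$ with respect to $\bbP^0_\nu$, restricted to $B$, is
\[(\nu'/\nu)^m\e^{-(\nu'-\nu)v}.\]
Consider the event that the origin is light and the number of points in $A(0,1,h+3)$ differs from $\nu(v-\theta)$ by more than $\nu^{2/3}$. Under both laws, its probability is $O(\lambda^{K_1}\e^{-\lambda})\,\e^{-\Omega(\nu^{1/3})}=o(\e^{-\lambda})$, which is negligible by~\eqref{eq:fbounds}. If the origin is a leader and this event fails, then $m=\nu(v-\theta)+O(\nu^{2/3})$ and the density is $\e^{-x+o(1)}$. This proves the first statement.

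For each cell $q$, let $I_q$ indicate that $q$ contains a leader of $\cP_\nu$. Leaders are not adjacent, so $\sum_qI_q$ is the number of leaders, and its mean is $Nf(\lambda)$. Apply Lemma~\ref{lem:AGG}, with $\Gamma_q$ being the set of cells within distance $2h+7$ of $q$. The first sum is $O(Nf(\lambda)^2)=o(1)$. The second is at most the expected number of ordered pairs of light vertices whose distance is more than $1$ and at most $O(1)$. The two unit balls around such a pair cover volume at least $\theta+c$ for some $c>0$, so this expectation is $O(N\nu^2\lambda^{2K_1}\e^{-\lambda-c\nu})=o(1)$.

Thus $\cP_\nu$ has no leader with probability $\e^{-Nf(\lambda)}+o(1)$. By Lemma~\ref{lem:monotone}, the same estimate holds for $\bbP(\tau\le|\cP_\nu|)$. Apply it with $\lambda\pm\gamma$ in place of $\lambda$, use the first statement, and let $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of the limit law in Theorem~\ref{thm:factor}]
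The function $f$ is continuous. By~\eqref{eq:fbounds}, there is a solution $\lambda_H(r)$ of $Nf(\lambda)=1$ between $dL$ and $dL+(K_1+2)\log L$. Now apply Lemma~\ref{lem:poisson}.
\end{proof}

Next, we quantify the cost of a cluster, in the spirit of~\cite{Ale93} and~\cite[Chapter~13]{Pen03}. For a light vertex $x$, let $Z(x)$ consist of $x$ and its light neighbours. Given $\eps\ge0$, call $x$ \emph{$m$-crowded} if $|Z(x)|\ge2$ and at most $m$ vertices outside $Z(x)\cup B(x,\eps)$ are adjacent to all of $Z(x)$.

\begin{lemma}\label{lem:crowded}
If $m$ is fixed, $\nu\ge1$ and $\nu\eps^d\le1$, then $\bbP^0_\nu(0\text{ is $m$-crowded})=O(\lambda^{m+1-d}\e^{-\lambda})$.
\end{lemma}

\begin{proof}
Suppose that the origin is $m$-crowded. Let $y$ be its furthest light neighbour, and set $\rho=|y|$. The set $A(0,\max\{\rho,\eps\},1-\rho)$, which may be empty, contains at most $m$ points. The rest of $B(0,1)\cup B(y,1)$ has volume $O(\rho+1/\nu)$ and contains at most $2K_1$ points other than $0$ and $y$. The whole union has volume at least $\theta+c\rho$ for some $c=c(d)>0$. By the Mecke formula, the probability in question is
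\[O\Big(\nu\int_0^1\lambda^m(1+\nu\rho)^{2K_1}\e^{-\lambda-c\nu\rho}\rho^{d-1}\,d\rho\Big)=O(\nu^{1-d}\lambda^m\e^{-\lambda}).\qedhere\]
\end{proof}

\subsection{Large cliques are needed}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Set $j=ds$ and $g=(d+1)j$. Let $H$ consist of $d$ disjoint copies of $K_g$ and a further vertex, the \emph{apex}, which is joined to one vertex of each copy. Then $H$ has $1+d^2(d+1)s$ vertices.

We first bound $\tau_{H,s}$ from above. Let $S$ be a clique of at most $s$ light vertices, each with at least $ds$ heavy neighbours. Assign $d$ private heavy neighbours to each vertex of $S$, and extend these greedily to disjoint copies of $K_g$ avoiding $S$. This covers $S$ by disjoint copies of $H$. Hence every bad vertex is equal or adjacent to a light vertex with fewer than $ds$ heavy neighbours. Such a vertex has degree less than $ds$ or is $(ds-1)$-crowded with $\eps=0$. By Lemma~\ref{lem:crowded},
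\[Nf(\lambda)=O(N\lambda^{ds}\e^{-\lambda}).\]
By Lemma~\ref{lem:poisson}, whp $\theta\tau_{H,s}/N\le dL+(ds+1/5)\log L$.

Next, we bound $\tau_{H,j}$ from below. Suppose that $B(0,1/\nu)$ contains exactly $j-1$ points apart from the origin, and that $A(0,1/\nu,1+1/\nu)$ contains exactly $dj-1$ points. This has probability
\[\Omega\big(\nu^{(1-d)(j-1)}\lambda^{dj-1}\e^{-\lambda}\big)=\Omega(\lambda^{j+d-2}\e^{-\lambda}).\]
The $j$ vertices in $B(0,1/\nu)$ form a clique $S$, and each has degree at most $g-2$. In a copy of $H$, such a vertex can only be the apex, and its $d$ neighbours in that copy lie outside $S$. Covering $S$ would therefore require $dj$ neighbours of $S$, but there are at most $dj-1$. Hence the origin is bad for the parameter $j$, and~\eqref{eq:fbounds} gives
\[Nf(\lambda)=\Omega(N\lambda^{ds+d-1}\e^{-\lambda}).\]
As $d\ge2$, Lemma~\ref{lem:poisson} shows that whp $\theta\tau_{H,j}/N>dL+(ds+4/5)\log L$. There is no $H$-factor before time $\tau_{H,j}$, which finishes the proof.
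\end{proof}

\subsection{Clique factors and the square of a Hamilton cycle}

We use the following simple fact.
\begin{enumerate}[label=\textbf{B}]
\item\label{B} Each component of a graph without a copy of $P_4$ is a single vertex, a star or a triangle. Hence such a graph with independence number at most $\alpha$ has at most $3\alpha$ vertices, with equality only if all components are triangles.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
\head{Step 1: The values of $\kappa$.} Fact~\ref{B} gives $\kappa(P_4)\le3\kappa(K_2)$. Replacing each point of a largest $K_2$-free set by three nearby points gives equality.

Let $d=2$ and $i=h-2\ge1$. A regular $(6i-1)$-gon inscribed in the unit circle spans the $(i-1)$-th power of a cycle, whose largest clique has $i$ vertices. Conversely, given a non-empty $K_{i+1}$-free set in the unit disc, cover the disc by six closed sectors of angle $60^\circ$ so that one of the points lies in two sectors. Each sector has diameter $1$, so the set has at most $6i-1$ points. Thus $\kappa(K_{h-1})=6h-13$. In particular, $\kappa(K_2)=5$ and $\kappa(P_4)=15$.

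\head{Step 2: The limit law.} Consider the rule associated with $J$, and write $\kappa=\kappa(J)$. A bad vertex has degree at most $\kappa$, so
\[\bbP^0_\nu(0\text{ is bad})=(1+o(1))\,p(J)\lambda^\kappa\e^{-\lambda}/\kappa!.\]
A bad vertex which is not a leader is $\kappa$-crowded. By Lemma~\ref{lem:crowded},
\[Nf(\lambda)=(1+o(1))\frac{p(J)}{\theta\,\kappa!}\,N\lambda^{\kappa+1}\e^{-\lambda},\]
and the limit law follows from Lemma~\ref{lem:poisson}.

\head{Step 3: Typical neighbourhoods.} Let $F$ be the necklace of $K_h$-factors if $J=K_{h-1}$, and that of squares of cycles if $J=P_4$. Take the constants of Section~\ref{sec:fine} for $F$, and let $K_1$ be large in terms of them. Set $\eps=200a\rho_*$, and call a neighbour of a vertex \emph{far} if it is at distance more than $\eps$ from it.

Define $\nu_0$ by $\theta\nu_0=dL+(\kappa+1/2)\log L$, and choose $\nu_1=O(L)$ so that whp $|\cP_{\nu_1}|\ge t_+$. By Step~2, whp $\tau_J>|\cP_{\nu_0}|$. We claim that whp, at all times in $[\nu_0,\nu_1]$:
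\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} every vertex has more than $\kappa$ far neighbours, or it has exactly $\kappa$ neighbours and all of them are far;
\item\label{C2} every clique $S$ of at least two light vertices has more than $\kappa$ common neighbours which are far from one and the same vertex of $S$.
\end{enumerate}
In this range, $\nu\eps^d=L^{1-d+o(1)}$. Hence the $\bbP^0_\nu$-probability that the origin violates~\ref{C1} or is $\kappa$-crowded is at most
\[\psi(\nu)=L^{\kappa-1+o(1)}\e^{-\theta\nu}.\]
The expected number of such vertices at time $\nu_0$ is at most $N\nu_0\psi(\nu_0)=L^{-1/2+o(1)}$. The expected number of later points which are of this kind when they arrive is at most $N\int_{\nu_0}^{\nu_1}\psi(\nu)\,d\nu=o(1)$.

An existing vertex can begin to violate~\ref{C1} only if it has $\kappa$ far neighbours and a new point lands within distance $\eps$ of it. The expected number of such arrivals is $O(N\int_{\nu_0}^{\nu_1}\nu\eps^d\lambda^\kappa\e^{-\lambda}\,d\nu)=o(1)$. This proves~\ref{C1}.

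For~\ref{C2}, let $x$ be the last vertex of $S$ to arrive. Consider the time of its arrival, or time $\nu_0$ if that is later. At this time, $S\subseteq Z(x)$ and $x$ is not $\kappa$-crowded, which gives the required common neighbours.

\head{Step 4: Covering the cores.} By Proposition~\ref{prop:main}, it suffices to show that every core is $\ell$-coverable at all times $t$ with $\tau_J\le t\le t_+$. By Lemma~\ref{lem:monotone}, at these times every neighbourhood contains $J$. Fix a core, and let $S$ be the set of its light vertices.

Suppose that $J=K_{h-1}$. It is enough to cover $S$, and this is immediate if $|S|\le1$. Otherwise, by~\ref{C2}, the common neighbours of $S$ contain a copy of $K_{h-1}$. Together with $S$, they form a clique with $|S|+h-1$ vertices, in which $S$ can be covered by disjoint copies of $K_h$.

Suppose that $J=P_4$ and $S\ne\varnothing$. Let $x\in S$ be the vertex from~\ref{C2}, or the only vertex of $S$. Let $W$ be the set of common neighbours of $S$ which are far from $x$; it is disjoint from the core. By~\ref{C1} and~\ref{C2}, either $|W|>\kappa$, or $|W|=\kappa$ and $W$ is the whole neighbourhood of $x$.

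Let $\Gamma$ be the graph on $W$ in which two vertices are adjacent if they subtend an angle of at most $60^\circ$ at $x$. It is a subgraph of $G_t$, and its independence number is at most $\kappa(K_2)=\kappa/3$. We claim that $G_t[W]$ contains a path $y_1y_2y_3y_4$ with $y_1y_2,y_3y_4\in E(\Gamma)$. This is clear if $\Gamma$ contains $P_4$. Otherwise, by~\ref{B}, we have $|W|=\kappa$ and $\Gamma$ consists of disjoint triangles. Since $G_t[W]$ contains $P_4$, it has an edge $y_2y_3$ between two of these triangles, and we choose $y_1$ and $y_4$ in the triangles of $y_2$ and $y_3$.

The list $y_1,y_2,S,y_3,y_4$ is the square of a path. The vertex $x$ is within distance $a\rho_*=\eps/200$ of the centre of the island. Hence the directions of a vertex of $W$ as seen from $x$ and from the centre differ by less than $1^\circ$, and each of the pairs $\{y_1,y_2\}$ and $\{y_3,y_4\}$ lies in a wide cone. By~\ref{A1}, both ends of the list can be continued into sea cells, and there for $2\ell$ more steps.

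Finally, a heavy vertex of the core has more than $K_1-s$ neighbours outside the core. If $K_1$ is large, $4s+4$ of them lie in one part. We may thus give each heavy vertex four private neighbours in one part, distinct from $y_1,\dots,y_4$. As above, we put the vertex in the middle of these four and continue both ends into the sea. This shows that the core is $\ell$-coverable, also when $S=\varnothing$.
\end{proof}

\section{Hitting times in the offline choice process}\label{sec:choice}\label{sec:choice}

In this section, $b\ge2$ and $H$ is connected. We use~\eqref{eq:tminus} and Lemma~\ref{lem:sea} with a sufficiently small $\eta\le1/(10b)$. Call a tuple \emph{useful at time $t$} if one of its points lies in a copy of $H$ in $G_{bt}$. Let $t_+=t_-+\lceil CN\log L\rceil$ for a large constant $C$.

\begin{lemma}\label{lem:useful}
With high probability, $t_-<\tau_H^{(b)}\le t_+$ and, for every $t\ge\tau_H^{(b)}$, each of the first $t$ tuples is useful at time $t$.
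\end{lemma}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:isolated}. A useful tuple stays useful. So if the property holds at time $t-1$ and fails at time $t$, then the $t$-th tuple is the only one which is not useful. By symmetry, this has probability at most $1/t$, and the sum of $1/t$ over $t_-<t\le t_+$ is $o(1)$.

Fix $K_1$ such that every vertex of degree more than $K_1$ lies in a copy of $K_h$, and set $\lambda_t=b\theta t/N$. We distinguish whether or not two points of a tuple are within distance $2$. This shows that, for $t\ge t_+$, a given tuple among the first $t$ fails to be useful at time $t$ with probability
\[\pi_t=O\big(\lambda_t^{bK_1}\e^{-b\lambda_t}+N^{-1}\lambda_t^{K_1}\e^{-\lambda_t}\big).\]
For large $C$, we have $t_+\pi_{t_+}+\sum_{t>t_+}\pi_t=o(1)$. Hence whp the first $t_+$ tuples are useful at time $t_+$, and each later tuple is useful when it arrives.
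\end{proof}

Let $t_\infty$ be a large constant multiple of $t_-$. By Lemma~\ref{lem:chernoff}, whp every cell contains $O(L)$ vertices of $G_{bt_\infty}$, and at least $M$ of them are first points of their tuples. Among the first $t_\infty$ tuples, call a tuple \emph{special} if none of its points is attached. Call a vertex of $G_{bt_\infty}$ \emph{near} if it is within distance $h$ of a point of a special tuple.

\begin{lemma}\label{lem:special}
With high probability, the following statements hold for the first $t_\infty$ tuples:
\begin{enumerate}[(a)]
\item any two points which belong to special tuples are at distance more than $2h+2$;
\item every non-special tuple contains at most one near point;
\item no cell contains two points which are not near and belong to different tuples with near points.
\end{enumerate}
\end{lemma}

\begin{proof}
As in~\cite{IL25}, reveal the sets $\{X_i:i\le bt_-\}$ and $\{X_i:bt_-<i\le bt_\infty\}$ without the order of their points. This determines the sea, while the tuples form independent uniform partitions of the two sets. Given disjoint sets of points of sizes $m_1,\dots,m_j$, with $j$ bounded, the probability that each of them lies inside a tuple is therefore $O(N^{-\sum_i(m_i-1)})$.

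By Lemma~\ref{lem:sea}(b), we may assume that at most $u=N^{1-1/b+\eta}$ points are unattached. Note that $u^bN^{-(b-1)}=N^{b\eta}$ and $u\ge N^{1/2}$. Each point has $O(L)$ other points within bounded distance.

A violation of (a) involves one or two special tuples, and one of their points has only $O(L)$ possible values given another. So its probability is $O(N^{2b\eta}L/u)$. A violation of (b) involves at most two special tuples and two near points which lie in a common tuple. So its probability is $O(N^{2b\eta}L^2/N)$. A violation of (c) involves at most two special tuples, two near points, and one of the $O(NL^2)$ pairs of points in a common cell, and it requires two further disjoint pairs to lie inside tuples. So its probability is $O(N^{2b\eta}L^2\cdot NL^2/N^2)$. All three bounds tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:choice}]
There is no suitable selection before time $\tau_H^{(b)}$, and the estimate for this time follows from Lemma~\ref{lem:useful}. Let $t\ge\tau_H^{(b)}$ be divisible by $h$. If $t\ge t_\infty$, select the first point of each tuple and apply Lemma~\ref{lem:layout} with $\cS$ being the family of all cells.

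Suppose that $t<t_\infty$. For each special tuple among the first $t$, use Lemma~\ref{lem:useful} to choose a copy of $H$ in $G_{bt}$ through one of its points. As $H$ is connected, all vertices of this copy are near. By Lemma~\ref{lem:special}(a) and (b), the copies are disjoint and no tuple has two points in their union. Select all their vertices, and call the corresponding tuples \emph{used}.

Each cell contains $O(1)$ points of used tuples. Indeed, a near point of a used tuple belongs to a special tuple or to one of the copies, and there are at most $h+1$ such points in a cell by (a). The other points are controlled by (c). Hence any $j$ sea cells contain at least $jM/2$ points of unused tuples among the first $t_-$, and so they meet at least $jM/(2b)$ such tuples. By Hall's theorem, we can assign $\lfloor M/(2b)\rfloor$ private unused tuples to each sea cell, each with a point in that cell. Select these points.

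Every remaining tuple is non-special, and we select one of its attached points. The selected points outside the copies are all attached, their number is divisible by $h$, and $\omega(1)$ of them lie in each sea cell. By Lemma~\ref{lem:layout}, applied without strands, they induce a graph with an $H$-factor. Adding the chosen copies finishes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:factor} locates the hitting time for $H$-factors up to a term of order $r^{-d}\log L$, and Theorem~\ref{thm:explicit} determines this term for complete graphs. We do not know its value for general $H$, nor for powers of Hamilton cycles beyond the square. It would also be interesting to characterise the graphs $H$ for which single vertices suffice in a given dimension.

We used that the joints of a necklace are cliques in order to lead a cover of a core back to the sea. Some assumption of this kind seems necessary for our criterion. In the plane, the product of a long cycle of fixed length with a path can wind around a hole of radius $r$, and a local cover which is wound in this way need not extend. Finding the right local condition for all periodic graphs of bounded bandwidth is an open problem.

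Our results are proved on the torus. In the cube $[0,1]^d$, clusters near the boundary have to be taken into account, and we expect a similar criterion with different constants. Finally, we do not know whether the selection in Theorem~\ref{thm:choice} can be made independent of $t$, as it can for Hamilton cycles when $b=2$~\cite{IL25}.

\end{document}
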